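\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\LF}{\mathfrak{LF}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\Wb}{\overline W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\rightsquigarrow}
\newcommand{\cw}{\curlywedge}

\title{Hopf kernels and the loop space homology of a homotopy fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon K\to L$ be a map of $2$-reduced simplicial sets with homotopy fiber $F$. Hess and Levi built a chain algebra $\LF(f)$ from the cobar constructions on $K$ and $L$, and showed that it is weakly equivalent to the algebra of chains on the Kan loop group $GF$. We give a short proof of their theorem. Once $f$ is replaced by a fibration, the cobar construction on the fiber maps directly into the model, and a classical comparison argument shows that this map is a quasi-isomorphism. The proof works for any natural diagonal on the cobar construction, and $K$ need only be $1$-reduced.
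\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this article is to give a short proof of a theorem of Hess and Levi \cite[Theorem 6.1]{HL}, which describes the loop space homology of a homotopy fiber, together with its product, in terms of cobar constructions.

For a $1$-reduced simplicial set $X$, let $A_X=\Om C(X)$ be the cobar construction on its normalized chains, and let $GX$ be its Kan loop group. By work of Adams \cite{Ad} and Szczarba \cite{Sz}, there is a natural quasi-isomorphism of chain algebras
\[
\theta_X\colon A_X\xrightarrow{\simeq}C(GX).
\]
Baues \cite{Ba} gave $A_X$ a natural diagonal, which makes it a chain Hopf algebra, and Hess, Parent, Scott and Tonks \cite{HPST} constructed the same diagonal in another way. Given a map $f\colon K\to L$ of $2$-reduced simplicial sets, Hess and Levi factor $A_K\to A_L$ as an explicit quasi-isomorphism $A_K\to E(f)$ followed by a surjection $E(f)\to A_L$. Their model $\LF(f)$ is the Hopf kernel of this surjection. Their theorem says that a zig-zag of quasi-isomorphisms of chain algebras joins $\LF(f)$ to $C(GF)$, where $F$ is the homotopy fiber of $f$.

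We prove this in the following form (Theorem \ref{thm:main}). Replace $f$ by a Kan fibration $f'\colon K'\to L$ with $K'$ $1$-reduced, and let $F$ be its fiber. Then there are natural quasi-isomorphisms of chain algebras
\[
\LF(f)\xrightarrow{\simeq}\LF(f')\xleftarrow{\simeq}A_F\xrightarrow{\simeq}C(GF).
\]

The proof in \cite{HL} passes through $\operatorname{Cotor}^{C(GL)}(C(GK),R)$. It has three main ingredients: a comparison of the diagonals of $A_X$ and $C(GX)$, known from \cite{HPST} up to strong homotopy; a product on one-sided cobar constructions, which must be shown to be natural for strongly homotopy maps; and a multiplicative Eilenberg--Moore theorem, dual to a result of \cite{FHT}. We know of no other published proof, but two later results can be used to shorten this one. Young \cite{Yo} replaced the strongly homotopy comparison by a zig-zag of strict maps, and Franz \cite{Fr} proved, by a combinatorial analysis of Szczarba's formulas, that $\theta_X$ is itself comultiplicative. With either result one needs only strict naturality, but all three ingredients remain.

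Our proof uses none of the three. We treat $\theta_X$ only as a map of algebras, and the fact that it is a quasi-isomorphism is just the case $L=*$ of the theorem. Call a sequence of chain algebras $B\to E\to A$ a \emph{homotopy extension} if $A$ is the derived quotient of $E$ by the action of $B$. The steps are as follows.
\begin{enumerate}
\item A map of homotopy extensions that is a quasi-isomorphism on $E$ and on $A$ is a quasi-isomorphism on $B$ (Proposition \ref{prop:compare}).
\item The sequence $\LF(f)\to E(f)\to A_L$ is a homotopy extension (Corollary \ref{cor:model}).
\item So is the sequence $A_F\to A_{K'}\to A_L$ (Proposition \ref{prop:fibration}).
\item The composite $A_F\to A_{K'}\to A_L$ is a trivial map of Hopf algebras. Hence $A_F$ lands in the Hopf kernel $\LF(f')$, and (1) applies.
\end{enumerate}

The tools in the first three steps are classical, and we include their short proofs. Step (1) is a form of the comparison theorem of Moore and Zeeman \cite{Ca,Ze}. Step (2) rests on a splitting theorem of Milnor and Moore \cite[Theorem 4.7]{MM}; Hess and Levi use that splitting for its comodule structure, while we use its module structure. Step (3) rests on Moore's theorem on principal bundles \cite{Mo}, and sequences of this kind are studied in general by Farjoun and Hess \cite{FH}. Our contribution is step (4), and the observation that it makes any comparison of diagonals unnecessary.

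Section \ref{sec:prelim} lists the results that we quote. Sections \ref{sec:ext} and \ref{sec:model} are algebraic, and section \ref{sec:top} proves the theorem. Hess and Levi also state a version for abstract Hopf algebras \cite[Theorem 5.6]{HL}. We do not need it, but we give it a short separate proof in the appendix. We use \cite{HL} only for its definitions.

\subsection*{Notation and conventions}
\begin{itemize}
\item The ground ring $R$ is a principal ideal domain. Chain complexes are nonnegatively graded and $R$-free.
\item Algebras are augmented and coalgebras are coaugmented. They are \emph{connected} if the part of degree $0$ is $R$, and \emph{simply connected} if the part of degree $1$ also vanishes. A map is \emph{trivial} if it equals $\eta\varepsilon$, the augmentation followed by the unit.
\item Hopf algebras are connected, and so have an antipode $S$. We write $\Delta x=x_1\otimes x_2$, with summation and Koszul signs understood.
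\item $TV$ is the tensor algebra on $V$, and $\amalg$ is the coproduct.
\item A simplicial set is \emph{$r$-reduced} if it has a single simplex in each dimension $\le r$, and \emph{reduced} if it is $0$-reduced.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We collect here the standard facts on which the proof depends.

\subsection{The bar construction}

Let $B$ be a connected chain algebra. We call a differential left $B$-module $M$ \emph{free} if it has the form $B\otimes W$ once differentials are forgotten. In that case $W\cong R\otimes_BM$ is a chain complex. For a right module $P$ and any left module $M$, the bar construction $\Br(P,B,M)$ is the normalized total complex of the simplicial chain complex $[n]\mapsto P\otimes B^{\otimes n}\otimes M$. It has the following properties \cite{HMS,FHT}.
\begin{itemize}
\item[(B1)] The $B$-module $\Br(B,B,M)$ is free, with $R\otimes_B\Br(B,B,M)=\Br(R,B,M)$. The natural map $\Br(B,B,M)\to M$ is a quasi-isomorphism.
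\item[(B2)] A map of pairs $(B,M)\to(B',M')$ that is a quasi-isomorphism in each variable induces a quasi-isomorphism $\Br(R,B,M)\to\Br(R,B',M')$.
\item[(B3)] If $M$ is free, then $\Br(R,B,M)\to R\otimes_BM$ is a quasi-isomorphism.
\end{itemize}

\subsection{Loop groups and cobar constructions}\label{subsec:loops}

Kan's functor $G$, from reduced simplicial sets to simplicial groups, has a right adjoint $\Wb$ \cite[Chapter V]{GJ}. Both functors preserve and reflect weak equivalences, and the unit $X\to\Wb GX$ is a weak equivalence. The functor $G$ preserves surjections, and $GX$ is reduced if $X$ is $1$-reduced. The functor $\Wb$ takes a surjection with kernel $N$ to a Kan fibration with fiber $\Wb N$.

For $1$-reduced $X$, we use the natural quasi-isomorphism of chain algebras $\theta_X\colon A_X\to C(GX)$ of \cite{Sz}; see also \cite{HT}. It shows in particular that $X\mapsto A_X$ takes weak equivalences to quasi-isomorphisms.

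Finally, we fix \emph{any} diagonal that makes $X\mapsto A_X$ a functor from $1$-reduced simplicial sets to chain Hopf algebras. The model of \cite{HL} is the one obtained from the diagonal of \cite{Ba,HPST}.

\section{Homotopy extensions of chain algebras}\label{sec:ext}

In this section we introduce homotopy extensions, prove the comparison theorem for them, and show that Hopf kernels provide examples.

\begin{defn}
A sequence $B\to E\to A$ of maps of connected chain algebras with trivial composite is a \emph{homotopy extension} if the induced map
\[
\Br(R,B,E)\to R\otimes_BE\to A
\]
is a quasi-isomorphism.
\end{defn}

\begin{prop}\label{prop:compare}
Consider a commutative diagram of connected chain algebras
\[
\xymatrix{
B\ar[r]\ar[d]_u&E\ar[r]\ar[d]_v^\simeq&A\ar[d]_w^\simeq\\
B'\ar[r]&E'\ar[r]&A'}
\]
in which both rows have trivial composite, $v$ and $w$ are quasi-isomorphisms, and the bottom row is a homotopy extension. Then the top row is a homotopy extension if and only if $u$ is a quasi-isomorphism.
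\end{prop}

\begin{proof}
By the hypotheses, the top row is a homotopy extension exactly when
\[
\bar v\colon\Br(R,B,E)\to\Br(R,B',E')
\]
is a quasi-isomorphism. By (B2), this holds if $u$ is a quasi-isomorphism.

For the converse, let $M=B\otimes W$ be a free left $B$-module and $P$ a right $B$-module. Filter $P\otimes_BM=P\otimes W$ by the images of the $P\otimes M_{\le s}$, that is, by degree in $W$. Since $B$ is connected, this gives a natural first quadrant spectral sequence
\begin{equation}\label{eq:ss}
E^2_{s,t}=H_s\big(W;H_t(P)\big)\Longrightarrow H_{s+t}(P\otimes_BM).
\end{equation}

Now suppose that $\bar v$ is a quasi-isomorphism, and take $M=\Br(B,B,E)$ and $M'=\Br(B',B',E')$. By (B1), the map $M\to M'$ is a quasi-isomorphism. It factors as
\[
M\xrightarrow{u\otimes1}B'\otimes_BM\xrightarrow{v'}M'.
\]
Here $v'$ is a map of free $B'$-modules, and $R\otimes_{B'}v'=\bar v$. By \eqref{eq:ss}, applied over $B'$ with $P=B'$, the map $v'$ is a quasi-isomorphism. Hence so is $u\otimes1$.

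Let $P$ be the mapping cone of $u$, a right $B$-module. Then $P\otimes_BM$ is the cone of $u\otimes 1$, so it is acyclic. If $P$ were not acyclic, let $n$ be least with $H_n(P)\ne0$. As $W=\Br(R,B,E)$ has $H_0(W)=R$, we would have $E^2_{0,n}=H_n(P)$ in \eqref{eq:ss}. All rows below row $n$ vanish, so this term would survive, a contradiction. Thus $u$ is a quasi-isomorphism.
\end{proof}

A map $p\colon E\to A$ of chain Hopf algebras makes $E$ a right $A$-comodule, with coaction $\rho=(1\otimes p)\Delta$. The \emph{Hopf kernel} of $p$ is
\[
E\,\square_A\,R=\{x\in E\mid\rho(x)=x\otimes1\}.
\]
It is the equalizer of two maps of chain algebras, and so is a connected chain subalgebra of $E$.

\begin{prop}\label{prop:kernel}
Let $p\colon E\to A$ be a map of chain Hopf algebras with Hopf kernel $B$. Suppose that $p$ has a section $j$ that is a map of graded Hopf algebras, not necessarily a chain map. Then
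\[
B\otimes A\to E,\qquad b\otimes a\mapsto b\,j(a),
\]
is an isomorphism of graded left $B$-modules and right $A$-comodules, and $B\to E\to A$ is a homotopy extension.
\end{prop}

\begin{proof}
Put $r(x)=x_1\,jSp(x_2)$. Then $r$ takes values in $B$, because
\[
\rho\,r(x)=x_1\,jSp(x_4)\otimes p(x_2)\,Sp(x_3)=r(x)\otimes1.
\]
We also have $r(x_1)\,jp(x_2)=x$. For $b\in B$ we have $\rho(b\,j(a))=b\,j(a_1)\otimes a_2$. So the map in the statement is a comodule map, and $r(b\,j(a))=\varepsilon(a)b$. These identities show that $(r\otimes1)\rho$ is its inverse.

Applying $\varepsilon\otimes1$ to $\rho(b)=b\otimes1$ shows that $p$ is trivial on $B$, so $p(b\,j(a))=\varepsilon(b)a$. Thus $E$ is a free $B$-module, and $p$ induces an isomorphism $R\otimes_BE\cong A$. Now apply (B3).
\end{proof}

\section{Path objects and the model}\label{sec:model}

We now construct the model of Hess and Levi. Describing it by a universal property makes the facts that we need immediate.

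Let $g\colon A'\to A$ be a map of chain Hopf algebras. Suppose that $A=TV$ as a graded algebra, with $V$ in degrees $\ge2$. Let $U=V\oplus dV$ be the contractible complex in which $d$ maps $V$ isomorphically onto a shifted copy of itself, and form the connected chain algebra
\[
E(g)=A'\amalg TU.
\]
There are inclusions $i\colon A'\to E(g)$ and $j\colon A=TV\to E(g)$. The first is a map of chain algebras, and the second is only a map of graded algebras. They are universal: giving a map of chain algebras out of $E(g)$ is the same as giving a map of chain algebras out of $A'$ and a map of graded algebras out of $A$.

There are therefore unique maps of chain algebras $\Delta\colon E(g)\to E(g)\otimes E(g)$ and $p\colon E(g)\to A$ such that
\begin{equation}\label{eq:univ}
\Delta i=(i\otimes i)\Delta,\qquad\Delta j=(j\otimes j)\Delta,\qquad pi=g,\qquad pj=\id.
\end{equation}
Checking on $i$ and $j$, we see that $\Delta$ is coassociative and counital and that $p$ is a map of Hopf algebras. In the same way, $E(g)$ is functorial for commutative squares of Hopf algebra maps.

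\begin{defn}\label{defn:model}
The chain algebra $\LF(g)$ is the Hopf kernel of $p\colon E(g)\to A$. For a simplicial map $f\colon K\to L$, with $K$ $1$-reduced and $L$ $2$-reduced, we write $E(f)$ and $\LF(f)$ for the constructions on $A_K\to A_L$.
\end{defn}

\begin{rmk}
This is the algebra defined in \cite[sections 4 and 5]{HL}. There $A'=\Om C'$ and $A=\Om C$, so that $V=s^{-1}C_+$, and $\LF$ is the Hopf kernel of a map
\[
\Om(C'\amalg\mathfrak PC)\to\Om C.
\]
The path object $\mathfrak PC$ is obtained from $C$ by adjoining a shifted copy $\bar c$ of each $c\in C_+$, and its differential sends $c$ to $dc-\bar c$. Its comultiplication, and the higher structure that defines the cobar diagonal, restrict on $C$ to the given ones. In the cobar construction we therefore have
\[
d(s^{-1}c)\in s^{-1}\bar c+TV.
\]
Replacing each generator $s^{-1}\bar c$ by $d(s^{-1}c)$ identifies $\Om(C'\amalg\mathfrak PC)$ with $E(g)$ as a chain algebra. Its diagonal and its projection to $\Om C$ satisfy \eqref{eq:univ} by definition, so they agree with ours.
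\end{rmk}

\begin{cor}\label{cor:model}
The map $i\colon A'\to E(g)$ is a quasi-isomorphism, and $\LF(g)\to E(g)\to A$ is a homotopy extension.
\end{cor}

\begin{proof}
As a complex, $E(g)=\bigoplus_{n\ge0}A'\otimes(U\otimes A')^{\otimes n}$, and the summands with $n>0$ are contractible. The second claim is Proposition \ref{prop:kernel}, which applies by \eqref{eq:univ}.
\end{proof}

\section{Fibrations and their loop groups}\label{sec:top}

We turn to topology. We first show that fibrations give homotopy extensions, a statement that involves no diagonals.

\begin{prop}\label{prop:fibration}
If $f\colon K\to L$ is a Kan fibration of $1$-reduced simplicial sets with fiber $F$, then $A_F\to A_K\to A_L$ is a homotopy extension.
\end{prop}

\begin{proof}
Since $f$ is surjective, so is $Gf$. Let $N$ be its kernel, a reduced simplicial group through which $GF\to GK$ factors. The unit of the adjunction maps the fibration $F\to K\to L$ to the fibration $\Wb N\to\Wb GK\to\Wb GL$. By the five lemma, the composite $F\to\Wb GF\to\Wb N$ is a weak equivalence. Hence so is $GF\to N$. The maps $\theta_X$ therefore give a commutative diagram
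\[
\xymatrix{
A_F\ar[r]\ar[d]^\simeq&A_K\ar[r]\ar[d]^\simeq&A_L\ar[d]^\simeq\\
C(N)\ar[r]&C(GK)\ar[r]&C(GL).}
\]
By Proposition \ref{prop:compare}, it suffices to show that the bottom row is a homotopy extension.

This is Moore's theorem \cite{Mo}, whose proof we recall. The shuffle maps
\[
C(N)^{\otimes n}\otimes C(GK)\to C(N^n\times GK)
\]
are quasi-isomorphisms. As $n$ varies, they form a map of simplicial chain complexes augmented over $C(GL)$. Thus $\Br(R,C(N),C(GK))$ computes the homology of the bisimplicial set $([n],[q])\mapsto N_q^n\times(GK)_q$, compatibly with the maps to $GL$. For fixed $q$, this is the nerve of the action groupoid of $N_q$ on $(GK)_q$. The action is free, so the nerve maps by a weak equivalence to the discrete set of orbits, which is $(GL)_q$. The augmentation is therefore a homology isomorphism.
\end{proof}

Next we replace a map by a fibration without leaving the $1$-reduced simplicial sets.

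\begin{lem}\label{lem:factor}
Let $f\colon K\to L$ be a map with $K$ $1$-reduced and $L$ $2$-reduced. Then $f$ factors functorially as a weak equivalence $K\to K'$ followed by a Kan fibration $f'\colon K'\to L$, with $K'$ $1$-reduced.
\end{lem}

\begin{proof}
Apply the small object argument to the horn inclusions $\Lambda^n_k\subset\Delta^n$ with $n\ge3$. These horns contain the $1$-skeleton of $\Delta^n$, so no vertices or edges are added, and $K'$ is $1$-reduced. The map $K\to K'$ is anodyne, and $f'$ has the lifting property for horns with $n\ge3$. For $n\le2$, all maps $\Lambda^n_k\to K'$ and $\Delta^n\to L$ are constant, so the constant map is a lift.
\end{proof}

The fiber $F$ of $f'$ is a $1$-reduced homotopy fiber of $f$. Any other reduced model of the homotopy fiber has a loop group that is weakly equivalent to $GF$ as a simplicial group, so the choice does not affect $C(GF)$ up to zig-zags of quasi-isomorphisms of chain algebras.

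\begin{thm}\label{thm:main}
Let $f\colon K\to L$ be a map from a $1$-reduced to a $2$-reduced simplicial set, with homotopy fiber $F$. There are quasi-isomorphisms of chain algebras, natural in $f$,
\[
\LF(f)\xrightarrow{\simeq}\LF(f')\xleftarrow{\simeq}A_F\xrightarrow[\theta_F]{\simeq}C(GF).
\]
In particular, $H_*(\LF(f))\cong H_*(GF;R)$ as graded algebras.
\end{thm}

\begin{proof}
Let $\alpha$ be the composite $A_F\to A_{K'}\xrightarrow{i}E(f')$. It is a map of Hopf algebras, and $p\alpha$ is trivial, since it is induced by the constant map $F\to L$. Hence
\[
\rho\,\alpha(x)=\alpha(x_1)\otimes p\alpha(x_2)=\alpha(x)\otimes1,
\]
so $\alpha$ takes values in $\LF(f')$. Together with the functoriality of $E$, this gives a commutative diagram of chain algebras
\[
\xymatrix{
\LF(f)\ar[r]\ar[d]&E(f)\ar[r]\ar[d]&A_L\ar@{=}[d]\\
\LF(f')\ar[r]&E(f')\ar[r]&A_L\\
A_F\ar[r]\ar[u]^\alpha&A_{K'}\ar[r]\ar[u]^i&A_L.\ar@{=}[u]}
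\]
The three rows are homotopy extensions, by Corollary \ref{cor:model} and Proposition \ref{prop:fibration}. The two maps in the middle column are quasi-isomorphisms, by Corollary \ref{cor:model} and because $A_K\to A_{K'}$ is one. By Proposition \ref{prop:compare}, so are the two maps in the left column.
\end{proof}

The double-loop model $\mathfrak L_2(L)$ of \cite{HL} is $\LF(*\to L)$. The homotopy fiber of $*\to L$ is $GL$, so we recover their description of double loop spaces.

\begin{cor}
For every $2$-reduced $L$, a zig-zag of quasi-isomorphisms of chain algebras joins $\mathfrak L_2(L)$ to $C(G^2L)$. \qed
\end{cor}

\section{Appendix: Abstract Alexander--Whitney models}

Here we prove the algebraic statement \cite[Theorem 5.6]{HL}. Nothing above depends on it. The idea of replacing a strongly homotopy map into $H$ by a strict map into the bar construction on $\Om H$ is due to Young \cite[section 2]{Yo}. He obtains a product on this bar construction from formulas of Gerstenhaber and Voronov \cite{GV} and of Kadeishvili \cite{Ka}. We obtain one from a universal property.

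\subsection{The statement}

A \emph{strongly homotopy map}, or \emph{sh map}, $\Theta\colon D\sh D'$ of simply connected chain coalgebras is a map of chain algebras $\Om D\to\Om D'$. Its linear part is a chain map $D\to D'$. Ordinary coalgebra maps give sh maps, called \emph{strict}. There is a tensor product $\cw$ of sh maps \cite[section 1]{HPST}, which is associative, has unit $\id_R$, and agrees with $\otimes$ on strict maps and on linear parts. For strict $h,h',k,k'$ it satisfies
\begin{equation}\label{eq:tensor}
(h\otimes h')(\Theta\cw\Theta')(k\otimes k')=(h\Theta k)\cw(h'\Theta'k').
\end{equation}
An sh map $\Theta$ of Hopf algebras is \emph{multiplicative} if $\Theta\mu=\mu(\Theta\cw\Theta)$, where $\mu$ denotes the products. An \emph{Alexander--Whitney model} of $H$, in the sense of \cite{HL}, is a multiplicative sh map from a cobar Hopf algebra to $H$ whose linear part is a quasi-isomorphism.

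Let $H$ be a simply connected chain Hopf algebra and $N$ a right $H$-comodule algebra. The one-sided cobar construction $N\otimes_t\Om H$ is the normalized total complex of the cosimplicial chain algebra $[n]\mapsto N\otimes H^{\otimes n}$, and its homology is $\operatorname{Cotor}^H(N,R)$. The Alexander--Whitney product makes it a chain algebra; compare \cite{Mi,FHT}. We use only that this product is natural for strict maps of pairs $(H,N)$, and that $x\mapsto x\otimes1$ is multiplicative.

\begin{thm}\label{thm:abstract}
Let $g\colon A'\to A$ and $\varphi\colon H'\to H$ be maps of simply connected chain Hopf algebras, with $A$ free as a graded algebra. Let $\Theta'\colon A'\sh H'$ and $\Theta\colon A\sh H$ be multiplicative sh maps whose linear parts are quasi-isomorphisms, and suppose that $\varphi\Theta'=\Theta g$. Then a zig-zag of quasi-isomorphisms of chain algebras joins $\LF(g)$ to $H'\otimes_t\Om H$. In particular,
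\[
H_*(\LF(g))\cong\operatorname{Cotor}^H(H',R)
\]
as graded algebras.
\end{thm}

The equation $\varphi\Theta'=\Theta g$ is how we read the commutative square of models in \cite[Theorem 5.6]{HL}. Remark \ref{rmk:linear} shows that commutativity of the linear parts alone would not suffice.

\subsection{The proof}

For a simply connected chain Hopf algebra $H$, put $\widehat H=\Br(R,\Om H,R)$, a simply connected chain coalgebra. The counit $\Om\widehat H\to\Om H$ of the bar--cobar adjunction is an sh map $\pi\colon\widehat H\sh H$. By adjunction, every sh map $\Theta\colon D\sh H$ equals $\pi\widehat\Theta$ for a unique strict map $\widehat\Theta\colon D\to\widehat H$. For $\Theta=\id_H$ this is the unit $H\to\widehat H$, which is a quasi-isomorphism \cite{HMS}. So the linear part of $\pi$ is a quasi-isomorphism too.

\begin{lem}\label{lem:rectify}
The coalgebra $\widehat H$ has a product that makes it a chain Hopf algebra and makes $\pi$ multiplicative. If $\Theta\colon A\sh H$ is multiplicative, then $\widehat\Theta$ is a map of Hopf algebras.
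\end{lem}

\begin{proof}
Let $m\colon\widehat H\otimes\widehat H\to\widehat H$ be the strict map with $\pi m=\mu(\pi\cw\pi)$. Two strict maps into $\widehat H$ are equal if their composites with $\pi$ are. Using \eqref{eq:tensor}, we compute
\begin{align*}
\pi m(m\otimes1)&=\mu(\mu\otimes1)(\pi\cw\pi\cw\pi)=\mu(1\otimes\mu)(\pi\cw\pi\cw\pi)=\pi m(1\otimes m),\\
\pi m(\eta\otimes1)&=\mu(\eta\otimes1)(\id_R\cw\pi)=\pi,\\
\pi m(\widehat\Theta\otimes\widehat\Theta)&=\mu(\Theta\cw\Theta)=\Theta\mu=\pi\widehat\Theta\mu.
\end{align*}
So $m$ is associative and left unital, and $\widehat\Theta$ preserves products. The right unit is treated like the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Write $\pi'$ for the sh map $\widehat H'\sh H'$. By \eqref{eq:tensor}, $\varphi\pi'$ is multiplicative. Lemma \ref{lem:rectify} thus gives a diagram of strict maps of Hopf algebras
\[
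\xymatrix@C=3em{
A'\ar[r]^{\widehat{\Theta'}}\ar[d]_g&\widehat H'\ar[d]^{\widehat{\varphi\pi'}}&H'\ar[l]_{\widehat\id}\ar[d]^\varphi\\
A\ar[r]^{\widehat\Theta}&\widehat H&H.\ar[l]_{\widehat\id}}
\]
It commutes, because it does so after composition with $\pi$. The horizontal maps are quasi-isomorphisms, because their composites with the linear part of $\pi$ or $\pi'$ are. We obtain maps of chain algebras
\[
\LF(g)\to E(g)\otimes_t\Om A\leftarrow A'\otimes_t\Om A\to\widehat H'\otimes_t\Om\widehat H\leftarrow H'\otimes_t\Om H,
\]
the first being $b\mapsto b\otimes1$ and the second being induced by $i$.

Each one-sided cobar construction here comes from a double complex, with an internal and a cosimplicial differential. By simple connectivity, word length is bounded in each total degree. The last three maps are induced by quasi-isomorphisms in each variable, so by the K\"unneth theorem they are isomorphisms on internal homology. Hence they are quasi-isomorphisms. By Proposition \ref{prop:kernel}, $E(g)\cong\LF(g)\otimes A$ as a graded comodule. The homology of $E(g)\otimes_t\Om A$ for the cosimplicial differential is therefore $\LF(g)$, in word length $0$. So the first map is a quasi-isomorphism as well.
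\end{proof}

\begin{rmk}\label{rmk:linear}
Let $R=\mathbb F_2$. Let $A'=T(x)$ and $A=H=T(y)$, with $|x|=5$ and $|y|=3$; these are the cobar Hopf algebras of the minimal models of $S^6$ and $S^4$. Let $g$ be trivial and $\Theta=\id$. Let $H'=T(\xi,u,du)$, where $u$ is primitive of degree $3$ and $\xi$ is a cycle of degree $5$ with reduced diagonal $d(u\otimes u)$. Define $\varphi$ by $\varphi(u)=y$ and $\varphi(\xi)=0$.

The cycle $[\xi]+[u|u]$ of $\Om H'$ suspends to a primitive cycle of $\widehat H'$. This defines a Hopf algebra map $A'\to\widehat H'$, and hence a multiplicative sh map $\Theta'\colon A'\sh H'$. Its linear part is the quasi-isomorphism $x\mapsto\xi$, so $\varphi\Theta'$ and $\Theta g$ have the same linear part.

However, $H_4(\LF(g))=H_4(A'\otimes\Om A)=\mathbb F_2$, generated by $[y|y]$. Since $H'$ has no homology in degrees $1$ to $4$, the same element generates $H_4(H'\otimes_t\Om H)$. There it is the boundary of $\xi\otimes1+u\otimes[y]$, so that group is zero.
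\end{rmk}

\end{document}
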